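\documentclass[11pt]{article}

\let\epsilon=\varepsilon
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill $\Box$ \bigbreak}

\begin{document}

\title{The Preemptive Lazy Bureaucrat with Arbitrary Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A lazy bureaucrat may interrupt his jobs at will, but he may work only on jobs that can still be finished on time, and he must work whenever such a job exists. Arkin, Bender, Mitchell, and Skiena showed that his makespan can be minimized in polynomial time if all jobs share one deadline, and that the general problem is NP-hard. We treat arbitrary arrival times and deadlines, under all three of their objectives. With $k$ distinct deadlines, the makespan and the total time working can be minimized in time $n^{k+O(1)}$, up to a logarithmic factor. Under the Strong Exponential Time Hypothesis this exponent is optimal up to an additive constant. With no restriction on the deadlines, both objectives have fully polynomial-time approximation schemes. The minimum weight of completed jobs, previously reported to be NP-hard to compute, can be found in $O(n\log n)$ time.
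\end{abstract}

\section{Introduction}

In the Lazy Bureaucrat Problem (LBP) of Arkin, Bender, Mitchell, and Skiena~\cite{ABMS}, the schedule is chosen by a worker who wants to accomplish little but is not allowed to sit idle while there is something he can do. We study the preemptive version that is the subject of their main results, called \emph{constraint~II}. Here a job stops counting as available work once it can no longer be finished on time.

\begin{quote}
{\em Example.}\quad A clerk starts his day with two 6-minute forms, both due at minute 17, and an 18-minute report due at minute 28. If he fills in both forms, he can leave at minute 12, because by then the report is hopeless. No schedule lets him leave sooner. If he would rather deliver as little as possible, he spends 6 minutes on the report, 5 on the first form, and 6 on the second. He then leaves at minute 17, having finished a single form.
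\end{quote}

Thus a job can be used in two ways. It can be completed, or it can serve to pass the time, provided that so little of it is done that it eventually expires. The main theorem of~\cite{ABMS} makes this choice optimally for the makespan when all deadlines are equal. We characterize the possible choices for arbitrary deadlines, and derive algorithms for each objective from that characterization.

\subsection{The Model}

Job $i\in\{1,\ldots,n\}$ has an integer arrival time $a_i\ge0$, an integer length $t_i\ge1$, an integer deadline $d_i$, and a weight $w_i\ge0$. Jobs are numbered so that $a_1\le\cdots\le a_n$. The \emph{critical time} of job $i$ is $c_i=d_i-t_i$. We assume $c_i\ge a_i$, since otherwise the job can never be run. Let $K=\max_i d_i$, and let $k$ be the number of distinct deadlines.

A \emph{schedule} assigns jobs to finitely many disjoint intervals $[u,v)$ with real endpoints, called \emph{pieces}. We write $y_i(\tau)$ for the work done on job $i$ before time $\tau$, and $y_i$ for the total. The job is \emph{completed} if $y_i=t_i$.

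\subsubsection{Busy Requirement}

Job $i$ is \emph{executable} at time $\tau$ if
\[
a_i\le\tau\le c_i+y_i(\tau)\qquad\mbox{and}\qquad y_i(\tau)<t_i .
\]
A schedule is \emph{feasible} if it runs only executable jobs and is idle only when no job is executable. It is \emph{feasible up to $T$} if this holds at all times before $T$. A \emph{busy period} is a maximal interval without idle time, and a \emph{block} is a nonempty set of consecutively numbered jobs. For a set $C$ of jobs let
\[
\mu(C)=\max_{j\in C}\Bigl(a_j+\sum_{i\in C,\ i\ge j}t_i\Bigr),\qquad \mu(\emptyset)=0 .
\]
No schedule completes all of $C$ before time $\mu(C)$.

Every job is executable when it arrives. The function $\tau-y_i(\tau)$ is nondecreasing, and is constant while $i$ runs. Hence a job that stops being executable never becomes executable again, and a running job stops being executable only by being completed. This gives the following facts.

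\begin{description}
\item[(F1)] In a feasible schedule, each busy period begins with an arrival and ends with a completion. The jobs arriving during the period form a block, and the period is a feasible schedule for that block alone. Conversely, feasible schedules for successive blocks can be concatenated if each ends no later than the next begins.
\item[(F2)] If a feasible schedule does not complete job $i$, then $c_i+y_i<v$, where $v$ is the end of the busy period containing $a_i$.
\item[(F3)] A schedule that is feasible up to $T$ can be continued from $T$ to a feasible schedule: whenever a job is executable, choose one and run it to completion.
\end{description}

\subsubsection{Objective Functions}

As in~\cite{ABMS}, the bureaucrat minimizes one of the following over all feasible schedules:
\begin{enumerate}
\item the total time working;
\item the total weight of the completed jobs;
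\item the makespan, which is the end of the last busy period.
\end{enumerate}
The infimum in (1) and (3) need not be attained~\cite{ABMS}. To \emph{solve} an instance is to compute the infimum and decide whether it is attained. Our time bounds count the arithmetic operations needed for this. In additional polynomial time our algorithms output an optimal schedule if there is one, and otherwise a schedule within any given additive error.

\subsection{Our Results}

\begin{figure}[tb]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||c||l|}
\hline
{\bf Instance} & {\bf Metric} & {\bf Complexity}\\
\hline\hline
One deadline & 3 & $O(n\log n\log(nK))$\\
\hline
$k$ deadlines & 3 & $O(n^{k+1}\log(nK))$ for fixed $k$\\
 & 1 & $O(n^{k+3}\log(nK))$ for fixed $k$\\
 & 1, 3 & W[1]-hard; exponent at least $k-2$ under SETH\\
\hline
Arbitrary deadlines & 1, 3 & Fully polynomial-time approximation scheme\\
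 & 2 & $O(n\log n)$\\
\hline
\end{tabular}
\end{center}
\caption{Results for constraint~II. Arrival times are arbitrary in every row.}
\label{tab:results}
\end{figure}

Figure~\ref{tab:results} lists our results. The main one, Theorem~\ref{thm:main}, extends the common-deadline theorem~\cite[Theorem~17]{ABMS} in three ways. The makespan can be minimized in polynomial time for any fixed number of deadlines. It can be minimized in nearly linear time for one deadline. Finally, it has a fully polynomial-time approximation scheme (FPTAS) on all instances. Theorem~\ref{thm:work} carries these algorithms over to the total time working.

The dependence on $k$ cannot be improved much. Both problems are W[1]-hard with parameter~$k$, and the Strong Exponential Time Hypothesis (SETH) excludes any exponent below $k-2$ (Corollary~\ref{cor:hard}).

Objective (2) is much easier (Theorem~\ref{thm:weight}). The instance splits into independent components. In each of them, an optimal schedule completes either a single job or only jobs that every feasible schedule completes.

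Unless ${\rm P}={\rm NP}$, these results correct two statements in~\cite{ABMS}. (We use the numbering of the arXiv version.) Theorem~14 there asserts that objective~(2) is NP-complete under constraint~II. Its proof treats objectives (2) and (3), with $w_i=t_i$, as equivalent on the instances produced by the reduction for the makespan. Our opening example is one of those instances, obtained from the numbers $1,1$ and target~$2$, and its two optima are 6 and 12. Also, Figure~3 there lists the makespan under constraint~II as hard to approximate, although the corresponding theorem proves only NP-hardness. The NP-hardness of objectives (1) and (3) is not affected.

\subsection{Related Work on the LBP}

The closest later work is by Hepner and Stein~\cite{HS}. As reported in~\cite{ABMS}, they gave a pseudo-polynomial algorithm for the makespan under constraint~II. Our algorithm is also pseudo-polynomial, but we do not count that property as new. The other work we know of concerns the nonpreemptive problem with a common deadline. For that problem there are hardness results and a pseudo-polynomial algorithm~\cite{EGS}, approximation schemes~\cite{GZ}, an FPTAS when the arrival times also coincide~\cite{GMP}, and strong inapproximability results for objective~(2)~\cite{CFPR}.

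We take three ideas from the common-deadline algorithm of~\cite{ABMS}: cutting the instance at forced gaps, filling other gaps with an abandoned job, and saving a sliver of a completed job for the end. We also use classical tools, namely Glover's matching rule~\cite{Glover}, lists of undominated pairs~\cite{NU}, rounding~\cite{IK}, and a greedy rule in the style of Moore~\cite{Moore}.

Similar bounds are known for other problems with few distinct numbers. With $k$ distinct lengths, the weighted number of tardy jobs can be minimized in $O(n^{k+1})$ time~\cite{HKPS}. Heeger and Hermelin~\cite{HH} proved that problem W[1]-hard, and excluded time $n^{o(k/\log k)}$ under the Exponential Time Hypothesis. Our reduction, like theirs, uses digit encodings and pairs of alternative jobs. Abboud, Bringmann, Hermelin, and Shabtay~\cite{ABHS} proved the lower bound for {\sc Subset Sum} on which we rely, and applied it to bicriteria paths with few distinct edge lengths.

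\section{LBP: Hardness with Few Deadlines}

We encode {\sc Subset Sum} with few deadlines by splitting each number into many jobs, according to its digits. Arrival times prevent the bureaucrat from using any of these jobs without paying for the whole number.

\begin{thm}\label{thm:reduction}
Let $s_1,\ldots,s_m\le S<\beta^r$, where all of these numbers are positive integers. One can construct an LBP instance with $n=2m(r\beta+1)$ jobs and at most $r+2$ deadlines, and an integer $T$, with the following properties.
\begin{itemize}
\item If some of the $s_i$ sum to $S$, then some feasible schedule has makespan $T$.
\item Otherwise, every feasible schedule has makespan at least $T+1$.
\item In every feasible schedule, the total time working equals the makespan.
\end{itemize}
The data are bounded by a polynomial in $n$ and $S$, and the construction takes time $n\log^{O(1)}(nS)$.
\end{thm}

\begin{pf}
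Let $\ell=r\beta$. Using base $\beta$, write each $s_i$ as a sum of exactly $\ell$ terms from $\{0,1,\beta,\ldots,\beta^{r-1}\}$. Put
\[
V=mS+1,\qquad u=2\ell+1,\qquad X=muV+S,\qquad P=uV\,\frac{m(m+1)}2+S .
\]
Each job $j$ is described by its arrival time and two positive integers $x_j,p_j$. For $i=1,\ldots,m$, let $b_i=(i-1)uV$ and $\pi_i=(m+1-i)V$. Group $i$ consists of the following jobs.
\begin{itemize}
\item {\em First large job\/} --- It arrives at $b_i$, with $x_j=(\ell+1)V$ and $p_j=(\ell+1)\pi_i+s_i$.
\item {\em Plain jobs\/} --- There are $\ell$ of them. They arrive at $b_i$, with $x_j=V$ and $p_j=\pi_i$.
\item {\em Second large job\/} --- It arrives at $b_i+\ell V$, with $x_j=(\ell+1)V$ and $p_j=(\ell+1)\pi_i$.
\item {\em Digit jobs\/} --- There is one for each of the $\ell$ terms $z$ of $s_i$. It arrives at $b_i+\ell V$, with $x_j=V+z$ and $p_j=\pi_i$.
\end{itemize}
Let $\eta=1/(2\sum_j p_j)$ and $T=X+\eta P$, and set
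\[
t_j=x_j+\eta p_j,\qquad d_j=T+x_j,\qquad\mbox{so that}\qquad c_j=T-\eta p_j .
\]
There are at most $r+2$ values of $x_j$, and hence of $d_j$. We prove the theorem with $T+\eta$ in place of $T+1$. Multiplying all times by $1/\eta$ then gives the integral instance.

Since $p_j\le P$, all critical times are at least $X$. For each $\tau\in[0,X)$, the jobs that have arrived by time $\tau$ have total length greater than $\tau$. So every feasible schedule is busy throughout $[0,X)$. All jobs arrive before $X$, so there is only one busy period, and the third property follows.

Suppose that $\sum_{i\in I}s_i=S$. Go through the groups in order, without idling. For $i\in I$, complete the first large job and then the digit jobs. For $i\notin I$, complete the plain jobs and then the second large job. No job is started before it arrives, and the schedule ends at $X+\eta P=T$, before all deadlines. The untouched jobs have $c_j<T$, so the schedule is feasible.

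Conversely, take a feasible schedule of makespan less than $T+\eta$, and let $C$ be its set of completed jobs. By (F2), a job outside $C$ receives less than $\eta(p_j+1)\le2\eta p_j$ work. A job in $C$ receives less than $x_j+2\eta p_j$. The terms $2\eta p_j$ add up to 1, and the schedule is busy on $[0,X)$. By integrality,
\begin{equation}\label{eq:cover}
\sum_{j\in C,\ a_j<q}x_j\ \ge\ q\qquad\mbox{for every integer $q$ with $0\le q\le X$.}
\end{equation}
In particular $\sum_{j\in C}x_j\ge X$. Since $\sum_{j\in C}t_j<T+\eta$, it follows that $\sum_{j\in C}p_j\le P$.

Call $\lfloor x_j/V\rfloor$ the \emph{size} of job $j$. It is $\ell+1$ for a large job and 1 otherwise. The remainders $x_j\bmod V$ of all jobs add up to less than $V$. So when $V$ divides $q$, the jobs in~(\ref{eq:cover}) have total size at least $q/V$. Let $U_i$ be the total size of the completed jobs in groups $1,\ldots,i$. Taking $q=iuV$ gives $U_i\ge iu$. Let $I$ be the set of groups whose first large job is completed. Then
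\[
V\sum_{i=1}^m U_i+\sum_{i\in I}s_i\ =\ \sum_{j\in C}p_j\ \le\ P\ =\ V\sum_{i=1}^m iu+S .
\]
As $V>S$, we get $U_i=iu$ for all $i$, and $\sum_{i\in I}s_i\le S$.

The completed jobs of each group therefore have total size $2\ell+1$, so they consist of one large job and $\ell$ others. If $i\notin I$, then taking $q=b_i+\ell V$ shows that all $\ell$ plain jobs of group $i$ are completed, and hence none of its digit jobs. Thus $X\le\sum_{j\in C}x_j\le muV+\sum_{i\in I}s_i$, and so $\sum_{i\in I}s_i=S$.
\end{pf}

\begin{cor}\label{cor:hard}
Under constraint~II, objectives (1) and (3) are W[1]-hard with parameter $k$. Assuming SETH, for no fixed $k\ge4$ and $\epsilon>0$ can either be solved in time $n^{k-2-\epsilon}\log^{O(1)}K$ on instances with at most $k$ deadlines.
\end{cor}

\begin{pf}
{\sc Multicolored Clique} asks for a clique containing one vertex of each of $\kappa$ colors in a properly colored graph with vertices $1,\ldots,\nu$. It is W[1]-hard with parameter $\kappa$~\cite{FHRV}. We use the standard encoding as {\sc Subset Sum} in base $\beta=\nu^3+1$, with one digit for each color, each unordered pair of distinct colors, and each ordered pair of distinct colors.

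A vertex $v$ of color $\alpha$ gives a number with 1 in digit $\alpha$ and $v$ in every digit $(\alpha,\alpha')$. An edge $vv'$ with colors $\alpha,\alpha'$ gives a number with 1 in digit $\{\alpha,\alpha'\}$, with $\nu-v$ in digit $(\alpha,\alpha')$, and with $\nu-v'$ in digit $(\alpha',\alpha)$. The target has $\nu$ in the digits of ordered pairs and 1 elsewhere. No carries can occur, so the solutions are exactly the multicolored cliques. Now apply Theorem~\ref{thm:reduction} with $r=O(\kappa^2)$.

For the second claim we use~\cite[Theorem~1]{ABHS}: assuming SETH, for every $\epsilon'>0$ there is a $\delta>0$ such that {\sc Subset Sum} with $m$ numbers and target $S$ cannot be solved in time $O(S^{1-\epsilon'}2^{\delta m})$. We may assume $\epsilon\le1$. Discard any number larger than $S$, and take $r=k-2$ and $\beta=\lfloor S^{1/r}\rfloor+1$. Then $n=O(mS^{1/r})$. The supposed algorithm would solve {\sc Subset Sum} in time $S^{1-\epsilon/r}(m+\log S)^{O(1)}$, a contradiction.
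\end{pf}

\section{LBP: The Structure of Feasible Schedules}

Whether a job is executable depends on how much of it has been done. We first set this condition aside and later restore it. A schedule is \emph{loose} if it runs each job $i$ only during $[a_i,d_i)$ and for at most $t_i$ time in total. It may be idle at any time. Every feasible schedule is loose.

\subsection{Forced Gaps}

Job $i$ is \emph{pending} at time $\tau$ if $a_i\le\tau<d_i$ and $y_i(\tau)<t_i$. Let EDD (Earliest Due Date) be the loose schedule that always runs a pending job with the earliest deadline, breaking ties by index. It has $O(n)$ pieces, all with integer endpoints, and can be computed in $O(n\log n)$ time. For any $q$, it treats the jobs with deadlines before $q$ as if the other jobs were absent. The next lemma is a continuous form of Glover's rule~\cite{Glover}, and does not require integral data.

\begin{lem}\label{lem:edd}
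For every $q$, no loose schedule does more work before time $q$ than EDD.
\end{lem}

\begin{pf}
We use induction on the number of jobs with $d_i<q$. If EDD is busy throughout $[0,q)$, we are done. Otherwise we may lower $q$ to the end of the last idle interval in $[0,q)$, because EDD is busy during the part removed. Now EDD is idle just before $q$, so it has completed every job with $a_i<q\le d_i$. The only other jobs that can be run before $q$ are those with $d_i<q$. If there are any, apply the induction hypothesis to them alone, with their largest deadline in place of $q$.
\end{pf}

A time $q$ with $a_1<q\le a_n$ is a \emph{break} if, in EDD, no job that arrived before $q$ is pending at~$q$. Breaks play the role of the forced gaps of~\cite{ABMS}, including those of length zero.

\begin{lem}\label{lem:break}
Every feasible schedule is idle whenever EDD is idle. If $q$ is a break, then in every feasible schedule, no job that arrived before $q$ is executable at $q$.
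\end{lem}

\begin{pf}
Suppose that on $[g,g')$ a feasible schedule $\sigma$ is busy and EDD is idle. Let $u\le g$ be the start of that busy period of $\sigma$. Follow EDD before $u$ and $\sigma$ from $u$ on. By (F1) the two parts use disjoint sets of jobs, so the result is loose. It does more work before $g'$ than EDD, contradicting Lemma~\ref{lem:edd}.

Now let $q$ be a break, and let $J$ be the set of jobs arriving before $q$. The EDD schedule of $J$ is idle from $q$ on. By (F3), the part before $q$ of any feasible schedule extends to a feasible schedule for $J$. By the first assertion, this extension is idle at $q$. So no job of $J$ is executable at $q$.
\end{pf}

Cut the instance into \emph{components} at every arrival time that is a break. By Lemma~\ref{lem:break} and (F1), the feasible schedules are exactly the concatenations of feasible schedules for the components. If $q$ is a break, so is the first arrival time at or after $q$. Hence each component is \emph{connected}, meaning that it has no breaks.

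In a connected instance we shift time so that $a_1=0$. Then EDD is busy exactly on an interval $[0,Z)$, where $Z>a_n$ is an integer, and every feasible schedule has makespan at most $Z$. Moreover, in EDD,
\begin{equation}\label{eq:conn}
\mbox{for each $q\in(0,Z)$, some job that arrived before $q$ is pending at $q$.}
\end{equation}

\subsection{Rearranging a Schedule}

The next two lemmas hold for all instances. The first turns a loose schedule into one that runs only executable jobs. Let $e_i$ denote the end of the last piece of job $i$, with $e_i=0$ if there is none.

\begin{lem}\label{lem:repair}
Consider a loose schedule that is busy exactly on $[0,T)$, and let $z_i=\max\{c_i+y_i,\,e_i\}$. There is a schedule, feasible up to $T$, in which $c_i+y_i(T)\le z_i$ for all $i$.
\end{lem}

\begin{pf}
Call job $i$ \emph{bad} if $e_i-y_i>c_i$. Since $\tau-y_i(\tau)$ is nondecreasing, a job that is not bad is executable whenever it runs. So we are done if no job is bad.

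Otherwise choose the bad job $i$ with the smallest $e_i$. The continuous function $\tau-y_i(\tau)$ equals $a_i\le c_i$ at $a_i$ and exceeds $c_i$ at $e_i$. It therefore equals $c_i$ at some $\tau\in[a_i,e_i)$. Reassign all of $[\tau,e_i)$ to job $i$. Afterwards $c_i+y_i=e_i\le d_i$. Thus the schedule is still loose and busy exactly on $[0,T)$, job $i$ is not bad, and $\max\{c_j+y_j,e_j\}$ has not increased for any $j$.

A job $j$ that had $e_j<e_i$ was not bad. It has lost at most a final portion of its work, which cannot increase $e_j-y_j$, so it is still not bad. A job with $e_j>e_i$ keeps its value of $e_j$. If we repeat the step, the values $e_i$ that we treat therefore increase strictly, and all of them occur in the original schedule. After at most $n$ steps no job is bad.
\end{pf}

The second lemma lets the bureaucrat move the jobs he intends to complete out of the way in time.

\begin{lem}\label{lem:finish}
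Let $\sigma$ be a feasible schedule, $C$ a set of jobs, and $T\ge\mu(C)$. Suppose that in $\sigma$ we have $c_i+y_i<T$ for every $i\notin C$. Then there is a feasible schedule of makespan at most $T$ that gives each job outside $C$ no more work than $\sigma$ does.
\end{lem}

\begin{pf}
A job with $d_i<T$ satisfies $c_i+y_i<T$, so we may remove all such jobs from $C$. The function
\[
\phi(\tau)=\tau+\sum_{i\in C}\bigl(t_i-y_i(\tau)\bigr)
\]
is continuous, and $\phi(0)\le\mu(C)\le T\le\phi(T)$. Choose $R\in[0,T]$ with $\phi(R)=T$. Follow $\sigma$ until $R$, and then run what remains of the jobs of $C$ in order of index. This fills $[R,T)$ exactly.

The remainder of job $j\in C$ starts no earlier than $T-\sum_{i\in C,\,i\ge j}t_i\ge a_j$ and is completed by $T\le d_j$. So $j$ is executable while it runs. From time $T$ on no job is executable, since the jobs of $C$ are completed and the others still have $c_i+y_i<T$.
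\end{pf}

\subsection{Which Jobs Can Be Avoided}

Consider a connected instance with $a_1=0$, and fix a time $T>a_n$. Job $i$ is \emph{early} if $d_i<T$ and \emph{late} otherwise. Let $L=L(T)$ be the set of late jobs. Let $\iota(q)$ be the amount of time in $[0,q)$ that EDD does not spend on early jobs. For $j\in L$, let $q_j$ be the arrival time of the next late job in order of index, or $T$ if $j$ is the last late job. The \emph{backlog} of $j$ is
\[
g_j=\sum_{i\in L,\ i\le j}t_i\ -\ \iota(q_j).
\]
Given EDD, all backlogs can be computed in $O(n)$ time. If $q_j\le Z$, then $g_j$ is the amount of work on late jobs $i\le j$ that EDD has not done by time $q_j$.

\begin{lem}\label{lem:backlog}
If $q_j<Z$, then $g_j>0$. In particular $g_j>0$ for every late job but the last, and also for the last if $T<Z$.
\end{lem}

\begin{pf}
Otherwise EDD completes all late jobs $i\le j$, the last of them at some time $q\in(0,q_j]$. No other late job arrives before $q$. No early job is pending just before $q$, since it would have had priority. This contradicts~(\ref{eq:conn}).
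\end{pf}

To abandon a late job $i$ by time $T$, the bureaucrat must leave more than $d_i-T$ of it undone. The backlogs limit how much he can leave undone. Call a set $F\subseteq L$ \emph{avoidable at $T$} if
\begin{equation}\label{eq:avoid}
c_i<T\quad\mbox{for all }i\in F,\qquad\mbox{and}\qquad
\sum_{i\in F,\ i\le j}(d_i-T)<g_j\quad\mbox{for all }j\in L .
\end{equation}
All of our algorithms rest on the following theorem.

\begin{thm}\label{thm:structure}
Consider a connected instance with $a_1=0$, and let $T>a_n$.
\begin{enumerate}
\item[(a)] Let $F$ be the set of late jobs not completed by some feasible schedule of makespan at most $T$. If $F\ne\emptyset$, then $F$ is avoidable at $T$.
\item[(b)] If $F$ is avoidable at $T$ and $C=L\setminus F$ is nonempty, then some feasible schedule completes no job outside $C$ and has makespan at most $\max\{T,\mu(C)\}$. For rational $T$ it can be constructed in polynomial time.
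\end{enumerate}
\end{thm}

\begin{pf}
(a) Let $\sigma$ be the schedule. By (F2), $y_i<T-c_i$ for all $i\in F$, and in particular $c_i<T$. Let $f=\min F$, and let $[u,v)$ be the busy period containing $a_f$. For $j<f$, the inequality in~(\ref{eq:avoid}) is Lemma~\ref{lem:backlog}.

Define a schedule $\rho$ that follows EDD on $[0,u)$, follows $\sigma$ on $[u,T)$, and runs $f$ whenever $\sigma$ is idle in $[v,T)$. The parts before and after $u$ use disjoint sets of jobs, and no job of $F$ arrives before $u$. By (F2), job $f$ receives less than $(v-c_f)+(T-v)$ work in $\rho$. So every $i\in F$ receives less than
\[
T-c_i=t_i-(d_i-T)\le t_i .
\]
Thus $\rho$ is loose, and it is busy throughout $[0,T)$.

Let $j\ge f$ be late. By Lemma~\ref{lem:edd} applied to the early jobs, $\rho$ spends at least $\iota(q_j)$ of the time before $q_j$ on late jobs. All of these have index at most $j$. Hence
\[
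\iota(q_j)<\sum_{i\in L,\ i\le j}t_i-\sum_{i\in F,\ i\le j}(d_i-T),
\]
where the inequality is strict because $f\le j$. This is~(\ref{eq:avoid}).

\medskip
(b) Choose $\delta>0$ so that $2n\delta$ is smaller than 1, than $T-a_n$, and than the slack in each inequality of~(\ref{eq:avoid}). We build a loose schedule that is busy on $[0,T)$, and then apply the two rearrangement lemmas.

\emph{Step 1: Early jobs.} Reduce both the length and the deadline of each early job by $\delta$. Let $\rho$ be the EDD schedule of these reduced jobs alone. A loose schedule for any set of early jobs becomes a loose schedule for their reduced versions if we delete the last $\delta$ units of work on each job (or all of it, if there is less). This loses at most $n\delta$ work. By Lemma~\ref{lem:edd}, the idle time of $\rho$ before any time $q$ is therefore at most $\iota(q)+n\delta$.

We claim that $\rho$ is not idle before the first late job arrives. Suppose that it first becomes idle at such a time $g$, and let $q$ be the first arrival time after $g$. The set $J$ of jobs arriving before $q$ contains only early jobs, and the EDD schedule of their reduced versions does exactly $g$ work in total. By~(\ref{eq:conn}) and integrality, the EDD schedule of $J$ itself is busy throughout $[0,q+1)$. So the reduced versions have a loose schedule with at least $q+1-n\delta>g$ work. This contradicts Lemma~\ref{lem:edd}.

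\emph{Step 2: Late jobs.} Give each $i\in C$ a budget of $t_i-\delta$, and each $i\in F$ a budget of $T-c_i-\delta$. Each budget is positive and at most $t_i-\delta$. Fill the idle time of $\rho$ in $[0,T)$ from left to right, always using the late job of least index whose budget is not exhausted.

By Step~1, each time $\tau$ to be filled lies in $[a_j,q_j)$ for some $j\in L$. By~(\ref{eq:avoid}) and the choice of $\delta$, the budgets of the late jobs $i\le j$ add up to more than $\iota(q_j)+n\delta$. So they are not all exhausted at $\tau$, and the job used at $\tau$ has arrived. Finally, choose any $h\in C$ and reassign $[T-\delta,T)$ to $h$. The result is a loose schedule, busy exactly on $[0,T)$, in which
\[
\max\{c_i+y_i,\,e_i\}\le\min\{d_i,T\}-\delta\qquad\mbox{for every }i\notin C .
\]

\emph{Step 3: Feasibility.} Lemma~\ref{lem:repair} gives a schedule, feasible up to $T$, with $c_i+y_i(T)<\min\{d_i,T\}$ for every $i\notin C$. At time $T$ these jobs are neither completed nor executable. They receive no more work when we continue the schedule by (F3). Now apply Lemma~\ref{lem:finish}, with $\max\{T,\mu(C)\}$ in place of $T$. Every step is explicit and takes polynomial time.
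\end{pf}

Part (b) does not assume $\mu(C)\le T$. If the jobs of $C$ take slightly too long, the makespan grows only slightly. This is what makes approximation possible.

\section{LBP: Algorithms}

We take the three objectives in turn.

\subsection{Minimizing Total Time Working}

This objective reduces to the makespan. For a block $B$, let $a(B)$ be its first arrival time, and let $M^*(B)$ be the infimum of the makespan for the jobs of $B$ alone.

\begin{thm}\label{thm:work}
Under constraint~II, the infimum of the total time working is the minimum of
\[
\sum_B\bigl(M^*(B)-a(B)\bigr)
\]
over all partitions of the jobs into blocks. Consequently, objective (1) can be solved exactly, or within a factor $1+\epsilon$, with $O(n^2)$ calls on blocks to an algorithm that does the same for objective~(3).
\end{thm}

\begin{pf}
By (F1), the busy periods of any feasible schedule define a partition whose sum is at most the total time working. For the converse, take any partition and a feasible schedule for each block alone. These schedules may overlap in time. We combine them into one feasible schedule without increasing the total work.

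By (F1), we may refine the partition so that each schedule is a single busy period. We add the blocks from left to right. Let $\sigma$, on $[s,T)$, be the last busy period of the schedule built so far, and let $B$ be its block. Let $\sigma'$, on $[s',T')$, be the schedule of the next block $B'$. Then $s\le s'$. If $T\le s'$, we concatenate.

Suppose that $T>s'$, and let $U=\max\{T,T'\}$. If $T\ge T'$, follow $\sigma$. Otherwise follow $\sigma$ until $s'$ and then follow $\sigma'$. In both cases we are busy on $[s,U)$ with executable jobs, so we have a schedule for $B\cup B'$ that is feasible up to $U$. Let $C$ be the set of jobs completed by $\sigma$ or by $\sigma'$. By (F2), every other job of $B\cup B'$ has $c_i+y_i<U$, and this remains true when we continue the schedule by (F3).

Put $U'=T+(T'-s')\ge U$. In the definition of $\mu(C)$, a term with $j\in B'$ is at most $T'$, and a term with $j\in B$ is at most $T+(T'-s')$. So $\mu(C)\le U'$. Lemma~\ref{lem:finish} gives a feasible schedule for $B\cup B'$ within $[s,U')$, which we substitute for $\sigma$. Its work is at most $(T-s)+(T'-s')$, as required.

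This proves the formula. It also shows that the infimum is attained exactly when, for some minimizing partition, every $M^*(B)$ is attained. There are $O(n^2)$ blocks, and finding a best partition is a shortest path problem in an acyclic graph with one arc per block. For the approximation, shift each block to start at time 0 before calling the makespan algorithm. Each term is then approximated within a factor $1+\epsilon$.
\end{pf}

\subsection{Minimizing Weighted Sum of Completed Jobs}

\begin{thm}\label{thm:weight}
The LBP with preemption, under constraint~II and objective~(2), can be solved in $O(n\log n)$ time for arbitrary arrival times, deadlines, and nonnegative weights.
\end{thm}

\begin{pf}
The components are independent, so consider a connected instance with $a_1=0$. Let $Q=L(Z)$. This set is nonempty, since it contains the job that EDD runs last. There are two cases.

\emph{(1) EDD completes every job of $Q$.} At $T=Z$ the last backlog is zero, so no set is avoidable. By Theorem~\ref{thm:structure}(a), every feasible schedule completes all of $Q$. At $T=Z-\frac12$ we also have $L(T)=Q$, and the empty set is avoidable by Lemma~\ref{lem:backlog}. By Theorem~\ref{thm:structure}(b), some feasible schedule completes nothing outside $Q$. The optimum is the weight of $Q$.

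\emph{(2) EDD does not complete some $i\in Q$.} No job is pending at $Z$, so $d_i=Z$, and EDD completes all jobs with deadlines after $Z$. We claim that there are no such jobs. Otherwise let $q$ be the time at which the last of them is completed. No job with deadline at most $Z$ is pending just before $q$, so~(\ref{eq:conn}) forces $q=Z$. But $i$ is pending just before $Z$, a contradiction. Thus $Z$ is the largest deadline.

Call a deadline $D$ \emph{good} if $D>a_n$ and the whole set $L(D)$ is avoidable at $D$. The deadline $Z$ is good: the sums in~(\ref{eq:avoid}) vanish, and all backlogs are positive, the last one because of job~$i$. We make two observations.
\begin{itemize}
\item If $d_j$ is good, then $L(d_j)\setminus\{j\}$ is avoidable at $d_j$. By Theorem~\ref{thm:structure}(b), some feasible schedule completes only job $j$.
\item Take any feasible schedule, and let $j$ be a completed job with the latest deadline. Then every deadline $D\ge d_j$ is good. To see this we may assume $D<Z$. The makespan is at most $D$, and the uncompleted jobs of $L(D)$ include all jobs with deadlines after $D$. They form a nonempty set, which is avoidable at $D$ by Theorem~\ref{thm:structure}(a). Adding the remaining jobs of $L(D)$, whose deadline is exactly $D$, preserves~(\ref{eq:avoid}).
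\end{itemize}
Hence the optimum is the least weight of a job whose deadline is good. Together the observations also show that every deadline after a good one is good. We find the first good deadline by binary search, at a cost of $O(n)$ per test.
\end{pf}

\subsection{Minimizing Makespan}

We now prove the main result.

\begin{thm}\label{thm:main}
Consider the LBP with preemption, under constraint~II and objective~(3), with arbitrary arrival times and $k$ distinct deadlines.
\begin{enumerate}
\item[(i)] It can be solved in time $O\bigl(n\cdot\min\{(1+n/k)^k,\,K\}\cdot(k+\log(nK))\bigr)$. For fixed $k$ this is $O(n^{k+1}\log(nK))$.
\item[(ii)] For $k=1$ it can be solved in time $O(n\log n\log(nK))$.
\item[(iii)] For unrestricted $k$ it has a fully polynomial-time approximation scheme.
\end{enumerate}
\end{thm}

Only the last component affects the makespan, so we assume that the instance is connected and that $a_1=0$. (Shifting time back afterwards can only improve an approximation ratio.) Let $M^*$ be the infimum of the makespan.

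For $a_n<T<Z$, a \emph{certificate at $T$} is a set $F\ne L(T)$ that is avoidable at $T$ and satisfies $\mu(L(T)\setminus F)\le T$. We \emph{accept} $T$ if $T\ge Z$, or if $a_n<T<Z$ and there is a certificate at $T$.

\begin{lem}\label{lem:accept}
If $T$ is accepted, then some feasible schedule has makespan at most $T$. Conversely, if some feasible schedule has makespan $M\le T$ and no deadline lies in $[M,T)$, then $T$ is accepted.
\end{lem}

\begin{pf}
The first assertion follows from Theorem~\ref{thm:structure}(b), or from Lemma~\ref{lem:break} if $T\ge Z$. For the second we have $T\ge M>a_n$, and we may assume $T<Z$. Let $F$ be the set of uncompleted late jobs. It is avoidable by Theorem~\ref{thm:structure}(a), or by Lemma~\ref{lem:backlog} if it is empty. The job completed at time $M$ has deadline at least $M$, hence at least $T$, so $F\ne L$. Finally, $\mu(L\setminus F)\le M$.
\end{pf}

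\subsection*{The Algorithm:}

Let $D_1<\cdots<D_k$ be the deadlines, and let $D_0=0$.
\begin{enumerate}
\item Find the least $h$ such that $D_h$ is accepted. It exists because $D_k\ge Z$.
\item Bisect $[D_{h-1},D_h]$ until its length is less than $1/n^2$. Keep the lower half when the midpoint is accepted, and the upper half otherwise.
\item Return the fraction with denominator at most $n$ in the final closed interval. Report that the infimum is attained if this fraction is accepted.
\end{enumerate}

\begin{lem}\label{lem:search}
The algorithm is correct, and it tests $O(k+\log(nK))$ values of $T$.
\end{lem}

\begin{pf}
No feasible schedule has makespan $M\le D_{h-1}$. Otherwise Lemma~\ref{lem:accept} would show that the first deadline at or after $M$ is accepted, against the choice of $h$. By the same lemma, a time $T\in[D_{h-1},D_h]$ is therefore accepted if and only if some feasible schedule has makespan at most~$T$. So the final interval contains $M^*$.

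As $T$ ranges over $(D_{h-1},D_h]\cap(a_n,Z)$, the set $L$ does not change. Each backlog is a fixed integer, except the last, which is a fixed integer minus $T$. For a fixed $F$, the conditions for a certificate are thus linear inequalities in $T$ with integer constants and with integer coefficients of absolute value at most $n$. The accepted times in $[D_{h-1},D_h]$ form a finite union of intervals whose endpoints have denominators at most $n$. So $M^*$ has denominator at most $n$.

Two such fractions differ by at least $1/n^2$, so Step~3 finds $M^*$ by trying each denominator. The count of tests is immediate.
\end{pf}

To output a schedule, apply Lemma~\ref{lem:accept} at $M^*$ if it is accepted. Otherwise apply it at $\min\{M^*+\eta,D_h\}$, where $\eta$ is the permitted error. It remains to show how to search for a certificate.

\subsection*{Procedure Test-$T$:}

Scan the late jobs in order of index, placing each in $F$ or in $C$. Represent a partial choice by the pair
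\[
(m,x)=\Bigl(\mu(C),\ \sum_{i\in F}(d_i-T)\Bigr).
\]
Start with the list containing only $(0,0)$, and process job $j$ as follows.
\begin{enumerate}
\item Replace each pair $(m,x)$ by $(\max\{m,a_j\}+t_j,\ x)$ and, if $c_j<T$, also by $(m,\ x+d_j-T)$.
\item Delete the pairs with $m>T$ or $x\ge g_j$.
\item Among the pairs with $m>0$, keep one copy of each pair that is minimal in the coordinatewise order. Keep the pair with $m=0$, if there is one, separately.
\end{enumerate}
Accept if the final list contains a pair with $m>0$.

\begin{lem}\label{lem:dp}
For $a_n<T<Z$, the procedure finds a certificate at $T$, if there is one, in time $O(n\min\{(1+n/k)^k,K\})$.
\end{lem}

\begin{pf}
Steps 1 and 2 enforce exactly~(\ref{eq:avoid}) and $\mu(C)\le T$, and $m>0$ means $C\ne\emptyset$. Both updates are monotone in $(m,x)$, so Step~3 does not change the answer. The set $F$ is recovered from back pointers.

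The minimal pairs have distinct values of $m$, which are integers in $[1,K]$. They also have distinct values of $x$. If $n_h$ jobs have deadline $D_h$, then $x$ takes at most $\prod_h(n_h+1)\le(1+n/k)^k$ values. If the list is kept sorted, each job is processed by a merge in time linear in the length of the list.
\end{pf}

Lemmas~\ref{lem:search} and~\ref{lem:dp} prove part (i). For part (ii) we replace the procedure by a greedy test.

\begin{lem}\label{lem:greedy}
If $k=1$ and $a_n<T<Z$, then a certificate at $T$, if there is one, can be found in $O(n\log n)$ time.
\end{lem}

\begin{pf}
All jobs are late, and $x=D_1-T$ is positive. Call job $i$ \emph{long} if $t_i>x$, which is equivalent to $c_i<T$. Let $p_0=0$, and for $j\ge1$ let $p_j=\min\{\lceil g_j/x\rceil-1,\ n-1\}$, which is nonnegative by Lemma~\ref{lem:backlog}. The avoidable sets $F\ne L$ are the sets of long jobs with $|F\cap[1,j]|\le p_j$ for all $j$.

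These are the independent sets of a laminar matroid. Its rank is $r=r_n$, where $r_0=0$ and $r_j$ is $\min\{p_j,r_{j-1}+1\}$ for a long job $j$ and $\min\{p_j,r_{j-1}\}$ otherwise. Enlarging $F$ cannot increase $\mu(L\setminus F)$, so we may require $|F|=r$. A set of $r$ long jobs is a certificate if and only if, for $j=1,\ldots,n$,
\begin{equation}\label{eq:suffix}
|F\cap[j,n]|\ge r-p_{j-1}\qquad\mbox{and}\qquad
\sum_{i\in F,\ i\ge j}t_i\ \ge\ a_j+\sum_{i\ge j}t_i-T .
\end{equation}
(For $j\in F$, the second inequality follows from the one for the next job outside $F$, or from $a_j<T$ if there is none.) The case $j=1$ forces $|F|\ge r$. So it suffices to find a smallest set of long jobs satisfying~(\ref{eq:suffix}), and to check whether its size is $r$.

Start with $G=\emptyset$. For $j=n,\ldots,1$, as long as $G$ violates~(\ref{eq:suffix}) at $j$, add a longest unused long job of index at least $j$. Report failure if there is none. With a heap this takes $O(n\log n)$ time.

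Suppose that a solution exists. We show that $G$ always lies in some smallest solution $F$. If $G\subseteq F$ violates~(\ref{eq:suffix}) at stage $j$, then $F\setminus G$ contains a job $i'\ge j$. So the rule does not fail, and it adds a job $i\ge j$ with $t_i\ge t_{i'}$. If $i\notin F$, replace $i'$ by $i$ in $F$. The conditions at indices above $j$ still hold, because $G$ satisfies them. At the other indices the left sides do not decrease. Hence the final $G$ is a smallest solution.
\end{pf}

Part (iii) follows from the last lemma.

\begin{lem}\label{lem:fptas}
For rational $\epsilon\in(0,1]$, a feasible schedule of makespan at most $(1+\epsilon)^2M^*$ can be found in time polynomial in the input size and $1/\epsilon$.
\end{lem}

\begin{pf}
Call the deadlines and the numbers $(1+\epsilon)^i$, $i\ge0$, \emph{candidates}. There are $k+O(\epsilon^{-1}\log K)$ candidates $T$ in $(a_n,Z)$. For each of them, run Test-$T$ with one change: when updating $m$, round $a_j$ and $t_j$ down to multiples of $\epsilon T/(n+1)$. The conditions~(\ref{eq:avoid}) are still checked exactly. The lists now have length $O(n/\epsilon)$, so a run takes $O(n^2/\epsilon)$ operations.

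The rounded value of $\mu(C)$ lies between $\mu(C)-\epsilon T$ and $\mu(C)$. So the run succeeds whenever there is a certificate at $T$. Any successful run gives an avoidable $F\ne L$ with $\mu(L\setminus F)\le(1+\epsilon)T$. Theorem~\ref{thm:structure}(b) turns it into a feasible schedule of makespan at most $(1+\epsilon)T$. Add one arbitrary feasible schedule to those found, and return the best.

Let $M$ be the makespan of any feasible schedule. Then $M\ge1$. Let $T$ be the least candidate with $T\ge M$. We have $T\le(1+\epsilon)M$, and $T$ is accepted by Lemma~\ref{lem:accept}. If $T\ge Z$, the arbitrary schedule has makespan at most $T$. Otherwise the run at $T$ succeeds. In both cases the returned makespan is at most $(1+\epsilon)^2M$. Now take the infimum over $M$.
\end{pf}

All three parts of Theorem~\ref{thm:main} are now proved. Combining it with Theorem~\ref{thm:work} gives the remaining entries of Figure~\ref{tab:results}.

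\begin{cor}
Under constraint~II, objective (1) can be solved in time $O(n^{k+3}\log(nK))$ for fixed~$k$. For unrestricted $k$ it has a pseudo-polynomial algorithm and a fully polynomial-time approximation scheme.
\end{cor}

\noindent{\em Remark.}\quad
Assuming SETH, the best exponent of $n$ for the makespan with $k\ge4$ deadlines lies between $k-2$ and $k+1$. We have not determined it exactly.

\end{document}
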